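\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\spann}{span}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Omitted Values and Convex Hulls of Sets Defined by Three Quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We describe the convex hull of a set defined by three quadratic inequalities in $\R^n$, $n\ge3$, through the values omitted by the associated quadratic map. If the map has no nontrivial zero and omits a nonnegative vector, then four aggregations describe the hull, and four is optimal. This removes the smoothness hypothesis from a theorem of Blekherman and Dunbar and lowers their bound of six. We give a necessary and sufficient condition for a description by good aggregations whenever the real variety of the quadrics is empty or the spectral curve is smooth. Finally, for an empty variety, a closed convex hull without lines is always second-order cone representable. This can fail for a nonempty variety.
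\end{abstract}
\maketitle

\section{Introduction}

A linear objective has the same infimum over a set as over its convex hull, so one would like to read off the hull from the defining inequalities. We consider three quadratic inequalities. Let $Q_1,Q_2,Q_3$ be real symmetric matrices of size $n+1$, let $q=(q_1,q_2,q_3)$ with $q_i(x)=x^\top Q_ix$, and let $f_i(x)=q_i(x,1)$ for $x\in\R^n$. Put
\[S=\{x\in\R^n\mid f_1,f_2,f_3\le0\},\qquad T=\{x\in\R^n\mid f_1,f_2,f_3<0\}.\]
For $\lambda\in\R^3$ let $Q_\lambda=\sum\lambda_iQ_i$, $f_\lambda=\sum\lambda_if_i$, $S_\lambda=\{f_\lambda\le0\}$ and $T_\lambda=\{f_\lambda<0\}$. A nonzero $\lambda\in\R^3_+$ is an \emph{aggregation}. It is \emph{permissible} if $Q_\lambda$ has at most one negative eigenvalue; then $T_\lambda$ has at most two components, and they are convex. A permissible aggregation is \emph{good} for $T$ if $\conv(T)\subseteq T_\lambda$, and good for $S$ if $\conv(S)\subseteq S_\lambda$.

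Yildiran \cite{Yi} proved that two good aggregations describe the hull of two strict inequalities. For three, Dey, Mu\~noz and Serrano \cite{DMS} proved that good aggregations suffice when some $Q_\theta$ is positive definite, a condition called PDLC. Blekherman, Dey and Sun \cite{BDS} showed that six then suffice, and gave a description by good aggregations whenever $q$ maps all hyperplanes to convex sets.

Blekherman and Dunbar \cite{BD} went beyond such convexity assumptions by using the spectral sequences of \cite{AL}. Their main result on convex hulls \cite[Theorem 1.2]{BD} states that for $n\ge3$ six good aggregations describe $\conv(S)$ under the following hypotheses. The real projective variety $Z=\{q=0\}$ is empty. The \emph{spectral curve}, defined by $g(\lambda)=\det Q_\lambda$, is smooth and has real points. No aggregation lies in a certain closed hyperbolicity cone $\cP$ of $g$. The set $S$ has nonempty interior and \emph{no points at infinity}, meaning that $q(u,0)\le0$ only for $u=0$. They lower six to four under PDLC and a regularity assumption \cite[Theorem 1.4]{BD}, and leave the case $Z\ne\emptyset$ open.

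We work with the image of $q$ in place of the spectral curve. Our first result needs no smoothness and no regularity, and for strict inequalities it needs no boundedness.

\begin{theorem}\label{thm:four}
Let $n\ge3$ and $T\ne\emptyset$. Suppose there is a nonzero $r\in\R^3_+$ such that $q(x)\in\R_+r$ only for $x=0$.
\begin{enumerate}
\item[(i)] $\conv(T)$ is the intersection of at most four sets $T_\lambda$ with $\lambda$ good.
\item[(ii)] If $S$ has no points at infinity, then $\conv(S)$ is the intersection of at most four sets $S_\lambda$ with $\lambda$ good.
\end{enumerate}
\end{theorem}

The hypothesis holds under PDLC and under the hypotheses of \cite[Theorem 1.2]{BD}. The bound four is optimal, even for systems that satisfy the latter hypotheses and fail PDLC (Example \ref{ex:sharp}). Theorem \ref{thm:four} is proved in Section \ref{sec:four}.

We next determine exactly when good aggregations suffice. We show that if $Z=\emptyset$, then either the image of $q$ is convex or its complement is a nonempty open convex cone $W$ with pointed closure. In the second case we call $q$ \emph{hollow} and write $P$ for the polar cone of $W$. In the setting of \cite{BD} without PDLC, $P$ is the cone $\cP$.

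\begin{theorem}\label{thm:iff}
Let $n\ge3$ and $T\neq\emptyset$, and suppose that $Z=\emptyset$ or that the spectral curve is smooth. Then $\conv(T)$ is an intersection of sets $T_\lambda$ with $\lambda$ good if and only if one of the following holds.
\begin{enumerate}
\item[(a)] Each of the three defining inequalities is good. (Then $T$ is convex.)
\item[(b)] One of the inequalities can be deleted without changing $\conv(T)$.
\item[(c)] $Z=\emptyset$, and either $Q_\theta\succeq0$ for some $\theta\ne0$, or $q$ is hollow and $\inter P$ meets at most one of the three facets of $\R^3_+$.
\item[(d)] $n=3$, and $Z$ consists of two points, represented by vectors $z,z'$ in the closed cone over $T\times\{1\}$. The plane $z^\top Q_\lambda z'=0$ meets $\inter\R^3_+$, and every extreme ray of $\{\lambda\in\R^3_+\mid z^\top Q_\lambda z'\le0\}$ is good.
\end{enumerate}
In all these cases $\conv(T)$ is the intersection of at most four convex sets, each a component of $T_\lambda$ for a good $\lambda$.
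\end{theorem}

Thus the condition of \cite{BD} that $\cP$ avoid the orthant is not necessary, since $\cP$ may enter through one facet. On the other hand, for a smooth spectral curve and $n\ge4$, a nonempty variety leaves only the trivial cases (a) and (b). Theorem \ref{thm:iff} is proved in Section \ref{sec:iff}.

Our last result needs no assumption on the position of $P$, and covers the systems with $Z=\emptyset$ for which aggregations fail.

\begin{theorem}\label{thm:soc}
Let $n\ge3$, $T\ne\emptyset$ and $Z=\emptyset$, and suppose that $\conv(T)$ contains no line. Then the closure of $\conv(T)$ is a projection of a set defined by linear equations and at most twelve second-order cone constraints.
\end{theorem}

Without the hypothesis $Z=\emptyset$, no finite number of second-order cones suffices (Example \ref{ex:notsoc}). Theorem \ref{thm:soc} is proved in Section \ref{sec:soc}.

Section \ref{sec:prelim} fixes notation. Section \ref{sec:main} discusses the results and gives examples, and Section \ref{sec:concl} lists what remains open. The proofs occupy Sections \ref{sec:image}--\ref{sec:soc}.

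\section{Notation and Preliminaries}\label{sec:prelim}

Throughout, $n\ge3$ and $T\ne\emptyset$. We write $V=\R^{n+1}$, $q_\lambda=\lambda\cdot q$, $B(x,y)=(x^\top Q_iy)_{i=1}^3$, $\R^3_-=-\R^3_+$ and $O=\inter\R^3_-$. The number of negative eigenvalues of $Q_\lambda$ is $\nu(\lambda)$. The polar of a cone $K$ is $K^\circ=\{s\mid \lambda\cdot s\le0\text{ for all }\lambda\in K\}$. A closed convex cone is \emph{pointed} if it contains no line. We write $\pm A$ for $A\cup(-A)$.

A quadratic map is \emph{anisotropic} if it vanishes only at $0$. Such a map is proper, so its image is closed. We let $W=\R^3\setminus q(V)$ be the set of omitted values. Put
\[T^+=\{x\in V\mid q(x)\in O,\ x_{n+1}>0\},\qquad X=\overline{T^+},\qquad C=\conv(T^+),\qquad D=\overline C.\]
The slices of $C$ and $D$ at $x_{n+1}=1$ are $\conv(T)$ and its closure. If an open cone $U=-U$ contains a point $(u,0)$, then it contains $(x+tu,1)$ for each $x$ and all large $|t|$, so its slice has convex hull $\R^n$. Hence $q^{-1}(O)=\pm T^+$ whenever $\conv(T)\ne\R^n$.

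\subsection{Permissible Aggregations}

If $\nu(\lambda)=1$, then in suitable coordinates $q_\lambda=\|u\|^2-t^2$, with some coordinates possibly absent. So $\{q_\lambda<0\}$ consists of two opposite open convex cones, which we call \emph{nappes}. The closure of a nappe is defined by one second-order cone constraint. The Cauchy--Schwarz inequality gives parts (i) and (ii) below, and (iii) follows from (i) by continuity.

\begin{lemma}\label{lem:nappe}
Let $\nu(\lambda)=1$.
\begin{enumerate}
\item[(i)] If $q_\lambda(x),q_\lambda(y)<0$, then $x^\top Q_\lambda y$ is negative when $x,y$ lie in the same nappe, and positive otherwise.
\item[(ii)] If $x,y$ lie in the closure of one nappe and $x^\top Q_\lambda y=0$, then one of $Q_\lambda x,Q_\lambda y$ is a nonnegative multiple of the other.
\item[(iii)] If $A\subseteq\R^3$ is connected and $\nu=1$ on $A$, then $\{x\mid q_\mu(x)<0\text{ for all }\mu\in A\}=\pm G$, where $G$ is an intersection of one nappe of each $q_\mu$.
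\end{enumerate}
\end{lemma}

By (i), a permissible $\lambda$ is good for $T$ if and only if
\begin{equation}\label{eq:good}
x^\top Q_\lambda y\le0\qquad\text{for all }x,y\in X.
\end{equation}
Then $C$ lies in one nappe, denoted $N_\lambda$. Let $\Gamma$ be the convex cone generated by the good aggregations. Goodness is a closed condition, so $\Gamma$ is closed and its extreme rays are good. Every $\lambda\in\Gamma$ satisfies \eqref{eq:good}. Put $\Gamma_k=\Gamma\cap\{\lambda_k=0\}$; this cone has at most two extreme rays.

We call the system \emph{exact} if $\conv(T)$ is the intersection of all good $T_\lambda$. When $\conv(T)\ne\R^n$, the remark on open cones above shows that this is equivalent to
\begin{equation}\label{eq:exact}
q^{-1}(\inter\Gamma^\circ)=\pm C.
\end{equation}

\begin{lemma}\label{lem:sums}
Let $x_1,\dots,x_m\in X\setminus\{0\}$ and $\lambda\in\Gamma$.
\begin{enumerate}
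\item[(i)] If $q_\lambda(\sum x_j)=0$, then $x_j^\top Q_\lambda x_k=0$ for all $j,k$. If also $\lambda\in\inter\R^3_+$, then $q(x_j)=0$ for all $j$.
\item[(ii)] If $\sum x_j=0$, then $Q_\lambda x_j=0$ for all $j$.
\item[(iii)] $D$ is pointed if and only if no such sum vanishes, and then $D=\conv(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from \eqref{eq:good} and $q(x_j)\le0$. In (ii), \eqref{eq:good} gives $x_j^\top Q_\lambda y=0$ for all $y\in X$, and $X$ has interior. Part (iii) is a standard property of the convex hull of a closed cone.
\end{proof}

\subsection{Smooth Spectral Curves}

Smoothness refers to the complex curve. It makes $g$ irreducible, so $g$ vanishes identically on no plane. By Jacobi's formula for $\nabla g$, it also implies that for real $\lambda\ne0$ the kernel of $Q_\lambda$ has dimension at most one, and that $q(v)\ne0$ for each nonzero $v$ in this kernel. In particular $q$ is a submersion at each point of $Z$. Triples with smooth spectral curve are dense, by Bertini's theorem.

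The next result is used only for comparison with \cite{BD} and in Proposition \ref{prop:onto}.

\begin{theorem}[{\cite[Theorem 1.1, Proposition 3.4 and the paragraph after its proof]{BD}}]\label{thm:BD}
Suppose that $Z=\emptyset$ and that the spectral curve is smooth and has real points. If PDLC fails, then $g$ has a closed hyperbolicity cone $\cP$ with $\nu=2$ on its interior, and $q$ omits every $r$ such that $\lambda\cdot r<0$ for all $\lambda\in\cP\setminus\{0\}$.
\end{theorem}

\section{Main Results}\label{sec:main}

\subsection{The Image of the Quadratic Map}

All three theorems rest on the following statement.

\begin{theorem}\label{thm:image}
Let $q:\R^d\to\R^3$ be an anisotropic quadratic map with $d\ge3$. Then either its image is convex or $q$ is hollow. In the hollow case, $P=W^\circ$ has the following properties.
\begin{enumerate}
\item[(i)] Each nonzero point of $\partial W$ lies on exactly one supporting plane of $W$.
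\item[(ii)] If $\lambda\in\partial P\setminus\{0\}$, then $Q_\lambda$ is singular and $\nu(\lambda)=1$.
\item[(iii)] If $\lambda\in\inter P$, then $Q_\lambda$ has two negative and $d-2$ positive eigenvalues.
\end{enumerate}
\end{theorem}

Note that $P$ is pointed and has interior, and that $W=\inter P^\circ$.

We compare with \cite{BD}. If $Z=\emptyset$ and $Q_\theta\succeq0$ with $\theta\ne0$, then some $\theta_i$ is negative because $T\ne\emptyset$. So Theorem \ref{thm:four} applies with $r=e_i$. This covers PDLC.

In the situation of Theorem \ref{thm:BD} without PDLC, no $Q_\theta$ with $\theta\neq 0$ is semidefinite, since smoothness would let us perturb it to a definite one. So $q$ is hollow and $P\subseteq\cP$. Part (ii) then forces $P=\cP$. If $\cP\cap\R^3_+=\{0\}$, separating these two cones gives the vector $r$ required in Theorem \ref{thm:four}.

\subsection{Descriptions by Aggregations}

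\begin{example}\label{ex:model}
Use coordinates $u,w\in\R$ and $y\in\R^{n-2}$, and let
\[h_{\alpha,\beta}=\alpha(u^2-1-w^2)+2\beta u+(-u^2-1+3w^2+\|y\|^2).\]
Let $f_1,f_2,f_3$ be the functions $h_{\alpha,\beta}$ at the vertices of a triangle in the $(\alpha,\beta)$-plane. Up to a linear change in the target,
\[q=(u^2-v^2,\,2uv,\,-u^2-v^2)+w^2(-1,0,3)+\|y\|^2(0,0,1),\]
where $v$ is the homogenizing variable. The first term sweeps out the boundary of the cone $K=\{s_3\le-(s_1^2+s_2^2)^{1/2}\}$, and the other two terms lie in $-\inter K$ unless they vanish. So $q$ is anisotropic and omits $\inter K$, and Lemma \ref{lem:conic} gives $W=\inter K$. Thus $P$ corresponds to the closed unit disc and $\R^3_+$ to the triangle.

Theorem \ref{thm:four} applies when the closed disc misses the triangle. Theorem \ref{thm:iff}(c) applies when the open disc meets at most one side, as for the vertices $(0,\pm2)$ and $(4,0)$.
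\end{example}

\begin{example}\label{ex:sharp}
The vertices $(4,0)$ and $(2,\pm\frac14)$ give
\[f_1=3u^2-5-w^2+\|y\|^2,\qquad f_2,f_3=u^2\pm\tfrac12u-3+w^2+\|y\|^2.\]
The triangle misses the disc, and there are no points at infinity. The permissible aggregations are those with $\alpha\le3$. They are convex functions, hence good. By Theorem \ref{thm:four}, $\conv(T)$ and $\conv(S)$ are described by $f_2$, $f_3$, $f_1+f_2$ and $f_1+f_3$.

Each of these four irreducible quadrics contains an open piece of the boundary. For $f_2$ and $f_3$ take $u$ small and nonzero, and for the other two take points near $w=0$, $y=0$. So no three quadrics cover the boundary, and four aggregations are needed.

The same is true for all sufficiently small perturbations. Otherwise, a limit of descriptions by three aggregations gives three nonzero quadratics that are nonpositive on $\conv(T)$ and, by uniform boundedness, are not all negative at any point outside $\conv(S)$. Their zero sets would cover the boundary. The perturbations with smooth spectral curve satisfy the hypotheses of \cite[Theorem 1.2]{BD} and fail PDLC.
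\end{example}

\begin{example}\label{ex:six}
Some hypothesis is needed in Theorem \ref{thm:iff}. Let $n=3$ and $f_i=2\|x\|^2-3x_i^2-1$. For diagonal systems the hull is given by the convex aggregations \cite{BDS}. Hence $\conv(T)=\{x\mid x_j^2+2x_k^2<1\text{ for all }j\ne k\}$, and all six inequalities are needed. Here $Z$ has eight points and the spectral curve is a union of lines.
\end{example}

\begin{remark}
The plane behaves differently. Part (ii) of \cite[Theorem 1.2]{BD}, in the arXiv version, asserts a description by good aggregations for $n=2$. It is illustrated there by the following set from \cite{DMS}:
\[x^2-1\le0,\qquad y^2-1\le0,\qquad 1-(x-1)^2-(y-1)^2\le0.\]
Permissible aggregations do not suffice for this set. Its hull has an edge from $(1,0)$ to $(0,1)$. A limit of good aggregations cutting off points near the midpoint would be permissible, nonpositive on the edge, and zero at the midpoint. The last two conditions force $\lambda$ to be a multiple of $(1,1,3)$, whose quadratic part is negative definite.
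\end{remark}

\subsection{Second-Order Cone Descriptions}

The following example shows that Theorem \ref{thm:soc} needs $Z=\emptyset$. We use a special case of a theorem of Averkov \cite[Theorem 2]{Av}, which builds on Fawzi \cite{Fa}. Let $K$ be a closed convex cone of nonnegative univariate polynomials of degree at most four. Suppose there are arbitrarily large finite sets $F\subseteq\R$ such that every pair in $F$ is the zero set in $F$ of a member of $K$. Then $K$ is not second-order cone representable.

\begin{example}\label{ex:notsoc}
Let $T=\{x\in\R^4\mid x_1^2<x_2,\ x_1x_2<x_3,\ x_2^2<x_4\}$. Its closure contains the curve $(t,t^2,t^3,t^4)$. For $a,b<0$ put $\sigma=-(a+b)>0$. The function
\[(x_2+\sigma x_1+ab)^2+\sigma^2(x_2-x_1^2)+2\sigma(x_3-x_1x_2)+(x_4-x_2^2)\]
is affine, is positive on $T$, and restricts to $(t-a)^2(t-b)^2$ on the curve. These functions span all affine functions, so $\conv(T)$ contains no line. By Averkov's theorem, the cone of affine functions nonnegative on $T$ is not second-order cone representable. By conic duality, neither is the closure of $\conv(T)$.
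\end{example}

\section{Conclusions}\label{sec:concl}

For $n\ge3$ and an empty variety, the omitted values of $q$ decide whether good aggregations describe the convex hull, and they lead to a second-order cone description in either event. For a nonempty variety we have a complete answer only when the spectral curve is smooth. We do not classify the systems that have both a nonempty variety and a singular curve; Example \ref{ex:six} shows that new cases occur there. We also do not treat $n=2$, and we do not claim that twelve is optimal in Theorem \ref{thm:soc}.

\section{The Image of the Quadratic Map}\label{sec:image}

In this section $q:\R^d\to\R^3$ is anisotropic and $d\ge3$. The first lemma combines standard rank reduction \cite{Pa} with a fundamental group argument of the kind Calabi \cite{Ca} used for two forms.

\begin{lemma}\label{lem:conic}
If $w\in W$ is a sum of values of $q$, then $w=q(x)+q(y)$ for some $x,y$. For any such $x,y$, the set $q(\spann\{x,y\})$ is the boundary of a pointed closed convex cone $K$, and $W\subseteq\inter K$.
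\end{lemma}

\begin{proof}
Extend $q$ linearly to symmetric matrices by $q(xx^\top)=q(x)$. Take $M\succeq0$ of least rank with $q(M)=w$, and let $E$ be its range. Then $q$ is injective on the symmetric matrices supported on $E$. Otherwise we could move $M$ along a kernel element until its rank drops. So $\dim E\le2$, and $\dim E=2$ because $w$ is omitted.

Now let $w=q(x)+q(y)$ and $E=\spann\{x,y\}$. The matrix $xx^\top+yy^\top$ has least rank, so $q$ maps the positive semidefinite matrices supported on $E$ isomorphically onto a cone $K\subseteq\R^3$. We have $\partial K=q(E)$ and $w\in\inter K$.

Suppose $w'\in W$ lies outside $K$. Then $q/\|q\|$ maps $\R\mathbb P^{d-1}$ into the sphere minus the directions of $w$ and $w'$. It sends the line $\mathbb P(E)$ homeomorphically to a circle separating these two directions. This gives a nonzero homomorphism of fundamental groups $\mathbb Z/2\to\mathbb Z$, which is impossible.
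\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:image}]
Suppose the image is not convex. By Lemma \ref{lem:conic}, $W$ is nonempty and lies in the interior of a pointed cone $K$ generated by values of $q$. Let $w,w'\in W$ and suppose that $w+w'=q(x)$. For large $t$ the vector $w-tq(x)$ lies outside $K$, so it is a value $q(y)$. Apply the lemma to $w=q(\sqrt t\,x)+q(y)$. The resulting cone has $w$ and $w'$ in its interior but $w+w'$ on its boundary, a contradiction. So $W$ is convex and $q$ is hollow.

Let $w\in\partial W\setminus\{0\}$, and let $x$ be any vector with $q(x)=w$. Let $L$ be the kernel and $\Pi$ the image of the linear map $B(x,\cdot)$. For $m\in L$ and any $z$,
\[q(x+\varepsilon m+\varepsilon^2z)=w+\varepsilon^2\bigl(q(m)+2B(x,z)+O(\varepsilon)\bigr).\]
Since $\overline W+W=W$, it follows that
\begin{equation}\label{eq:second}
(q(L)+\Pi)\cap W=\emptyset.
\end{equation}
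In particular $\dim\Pi\le2$. Suppose $\dim\Pi=1$. Then $\R^d=\R x\oplus L$ and $q(tx+m)=t^2w+q(m)$. So the image is closed under adding $\R_+w$, and $W$ is closed under subtracting it. This gives $-w\in\overline W$, contradicting pointedness.

Hence $\Pi$ is a plane missing $W$, say $\Pi=\lambda_x^\perp$ with $\lambda_x\in P$. The forms that have $x$ in their kernel are exactly the multiples of $Q_{\lambda_x}$. By \eqref{eq:second}, $q_{\lambda_x}\ge0$ on $L$, and hence on the hyperplane $L+\R x$. So $\nu(\lambda_x)\le1$. Equality holds because $W$ lies in the convex hull of the image.

(i) Suppose the normals at $w$ form a two-dimensional cone with extreme rays $\lambda,\lambda'$. As we approach $w$ along $\partial W$ from the two sides, the normals tend to $\lambda$ and $\lambda'$. By properness there are $x,x'$ with $q(x)=q(x')=w$ and $Q_\lambda x=Q_{\lambda'}x'=0$. These vectors are independent, and $Q_\lambda x'$ and $Q_{\lambda'}x$ are nonzero.

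The vector $B(x,x')$ is orthogonal to $\lambda$ and $\lambda'$, so it is a multiple of $w$. By anisotropy, $q(x+x')$ and $q(x-x')$ are positive multiples of $w$. So for each sign there are $a,b\ge0$, not both zero, with
\[0=Q_{a\lambda+b\lambda'}(x\pm x')=\pm aQ_\lambda x'+bQ_{\lambda'}x.\]
Then $Q_\lambda x'$ is both a positive and a negative multiple of $Q_{\lambda'}x$, which is absurd.

(ii) Every $\lambda\in\partial P\setminus\{0\}$ is a normal at some nonzero $w\in\partial W$. By (i) it is a positive multiple of $\lambda_x$, where $q(x)=w$.

(iii) Write $\mu\in\inter P$ as $\lambda+\lambda'$ with $\lambda,\lambda'\in\partial P\setminus\{0\}$, and take kernel vectors $x,x'$ as in (ii). Then $x^\top Q_\mu x'=0$. Also $q_\mu(x),q_\mu(x')<0$, since $\mu$ is negative on $\overline W\setminus\{0\}$. So
\begin{equation}\label{eq:plane}
q_\mu\text{ is negative definite on the plane }\spann\{x,x'\}.
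\end{equation}
As $\nu(\mu)\le\nu(\lambda)+\nu(\lambda')$, we get $\nu=2$ on $\inter P$. If $Q_\mu$ had a kernel vector $v\ne0$, we could pick $\theta$ with $q_\theta(v)<0$. Then $\nu(\mu+\varepsilon\theta)\ge3$ for small $\varepsilon>0$, a contradiction.
\end{proof}

For hollow $q$ and $x\ne0$, put $P(x)=\{\lambda\in P\setminus\{0\}\mid q_\lambda(x)\ge0\}$. This set is convex, and it is nonempty because $q(x)\notin W$.

\begin{lemma}\label{lem:side}
Let $Y\subseteq\R^d\setminus\{0\}$ be connected, and suppose that $P(x)$ misses the plane $\lambda_k=0$ for all $x\in Y$. Then all these sets lie on the same side of the plane.
\end{lemma}

\begin{proof}
Each $P(x)$ lies on one side, by convexity. By compactness of the unit sphere, each of the two possibilities is a closed condition on $x\in Y$.
\end{proof}

\section{Four Aggregations Suffice}\label{sec:four}

As in \cite{DMS,BDS,BD}, we look for semidefinite aggregations on separating hyperplanes. Suppose $\conv(T)\ne\R^n$. A nonzero linear form $\ell$ is \emph{valid} if $\ell\ge0$ on $X$. Its kernel $H$ then misses $q^{-1}(O)$. We say that $\ell$ has \emph{type I} if $Q_\lambda|_H\succeq0$ for some aggregation $\lambda$, and \emph{type II} otherwise. For each $y\notin\conv(T)$, some valid form vanishes at $(y,1)$.

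\begin{lemma}\label{lem:types}
Let $\ell$ be valid with kernel $H$.
\begin{enumerate}
\item[(i)] If $\lambda$ is an aggregation with $Q_\lambda|_H\succeq0$, then $\lambda$ is good and $\ell>0$ on $N_\lambda$.
\item[(ii)] If $\ell$ has type II and $q|_H$ is anisotropic, then $q|_H$ is hollow.
\item[(iii)] If $\ell$ has type II and $q$ is anisotropic and not onto, then $q$ is hollow, $\overline W\cap\R^3_+=\{0\}$, and $P\cap\R^3_+$ has interior. Moreover $q(H)$ misses $O+W=\inter(P\cap\R^3_+)^\circ$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i) we have $\nu(\lambda)=1$, the hyperplane $H$ separates the two nappes, and $T^+$ lies in the one where $\ell>0$. For (ii), if $q(H)$ were convex, separating it from $O$ would show that $\ell$ has type I. Now apply Theorem \ref{thm:image} to $q|_H$.

In (iii), the complement of $q(H)$ is a convex cone with pointed closure that contains $O$ and $W$. So $W$ contains no half-space, and $q(V)$ is not convex. The other claims follow from the same inclusion.
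\end{proof}

For part (ii) of Theorem \ref{thm:four} we use the same notation in the \emph{closed setting}. There $X=\{q\le0,\ x_{n+1}\ge0\}$ is the cone over the compact set $S$, the cone $D=\conv(X)$ is pointed, and good aggregations are the permissible ones satisfying \eqref{eq:good}. They are good for $S$, and Lemma \ref{lem:sums} still holds. The next lemma applies in both settings. For $x\in D\setminus\{0\}$ put $F(x)=\{\lambda\in\Gamma\mid q_\lambda(x)=0\}$.

\begin{lemma}\label{lem:count}
Suppose that $q$ is anisotropic, $D$ is pointed, and $q^{-1}(\inter\Gamma^\circ)\subseteq\pm D$. Then there are at most four good aggregations whose conical hull $\Gamma'$ contains every $F(x)$. The intersection of their nappes $N_\lambda$ is $\inter D$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:sums}(i), the convex cone $F(x)$ misses $\inter\R^3_+$, so it lies in a facet. If $x\in\inter D$, then $F(x)=\{0\}$. Conversely, if $F(x)=\{0\}$, then a neighborhood of $x$ lies in $\pm D$, and hence in $D$. So the closed subsets
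\[Y_k=\{x\in\partial D\setminus\{0\}\mid F(x)\cap\Gamma_k\ne\{0\}\},\qquad k=1,2,3,\]
cover $\partial D\setminus\{0\}$, which is connected. Let $\Gamma'$ be the sum of those $\Gamma_k$ for which $Y_k\ne\emptyset$. It contains every $F(x)$. If some $Y_k$ is empty, then $\Gamma'$ has at most four generators.

Otherwise at least two of the three pairs $Y_k,Y_l$ intersect. Let $x\in Y_k\cap Y_l$, and let $m$ be the third index. Since $F(x)$ lies in one facet, it contains $e_m$, or it contains both $e_k$ and $e_l$. So $\Gamma$ contains at least two of $e_1,e_2,e_3$. Each of these is an extreme ray of two of the cones $\Gamma_k$. Hence $\Gamma'$ has at most $6-2=4$ generators.

At each boundary point of $D$, the form of one of the generators vanishes. So $\inter D$ is open and closed in the intersection of their nappes, which is convex.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:four}]
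The map $q$ is anisotropic and $W$ is open, so we may assume $r\in\inter\R^3_+$.

In (i) we may assume $\conv(T)\ne\R^n$. By Lemma \ref{lem:types}(iii), every valid form has type I. So each $y\notin\conv(T)$ violates a good aggregation, and \eqref{eq:exact} holds. If $D$ is not pointed, then $\Gamma$ lies in a facet by Lemma \ref{lem:sums}, and two aggregations suffice. So assume that $D$ is pointed.

In (ii), let $y\in V\setminus\pm D$. Choose a hyperplane $H$ through $y$ that meets $D$ only at $0$. For small $\varepsilon>0$, the map $q(x)-\varepsilon\|x\|^2(1,1,1)$ takes no value in $\R^3_-\cup\R_+r$ on $H\setminus\{0\}$. Its restriction to $H$ omits both $r$ and $-r$, so it is not hollow, and its image is convex. Separating this image from $O$ gives an aggregation $\lambda$ with $Q_\lambda|_H\succ0$. Since $X\setminus\{0\}$ lies on one side of $H$, this $\lambda$ is good, and $q_\lambda(y)>0$. Hence $q^{-1}(\Gamma^\circ)=\pm D$.

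In both cases take $\Gamma'$ from Lemma \ref{lem:count}. It remains to show that every value of $q$ in $\inter(\Gamma')^\circ$ lies in $\inter\Gamma^\circ$ in case (i), and that every value in $(\Gamma')^\circ$ lies in $\Gamma^\circ$ in case (ii).

There is $s_0\in O$ with $q(V)+\R_+s_0\subseteq q(V)$. If the image is convex, take any value in $O$. If $q$ is hollow, take $s_0=-r$. Suppose a value $s$ violates the claim. Since $s_0\in\inter\Gamma^\circ$, there is $t\ge0$ such that $s'=s+ts_0\in\partial\Gamma^\circ$ and the rest of the ray lies in $\inter\Gamma^\circ$. In case (ii) we have $t>0$, so in both cases $s'\in\inter(\Gamma')^\circ$. The later points of the ray are values on $D$. By properness, $s'=q(x)$ for some $x\in D\setminus\{0\}$. Then $F(x)$ contains a nonzero element of $\Gamma'$, which contradicts $s'\in\inter(\Gamma')^\circ$.
\end{proof}

\section{A Necessary and Sufficient Condition}\label{sec:iff}

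We prove Theorem \ref{thm:iff}. If $\conv(T)=\R^n$, then the system is exact and (b) holds. So assume $\conv(T)\ne\R^n$. Under either hypothesis of the theorem, Lemma \ref{lem:sums} shows that
\begin{equation}\label{eq:pointed}
\text{if $\Gamma$ meets $\inter\R^3_+$, then $D=\conv(X)$ is pointed.}
\end{equation}

\subsection{Sufficiency}

Case (a) is immediate. Case (b) is Yildiran's theorem \cite{Yi}: a proper convex hull of a nonempty set defined by two strict quadratic inequalities is the intersection of at most two good aggregations.

\begin{proof}[Proof in case (c)]
If some $Q_\theta$ with $\theta\ne0$ is semidefinite, Theorem \ref{thm:four} applies, as noted in Section \ref{sec:main}. So let $q$ be hollow. Let $y\notin\conv(T)$, and let $\ell$ be a valid form vanishing at $(y,1)$. If $\ell$ has type I, then $y$ violates a good aggregation.

Suppose $\ell$ has type II. Then $P'=P\cap\R^3_+$ has interior. If $\inter P$ meets a facet of $\R^3_+$, remove from $\partial P'\setminus\{0\}$ the relative interior of the face of $P'$ in that facet. Otherwise remove nothing. The remaining set $A$ is connected, generates $P'$, and lies in $\partial P$. So $\nu=1$ on $A$, and Lemma \ref{lem:nappe}(iii) gives
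\[q^{-1}(\inter(P')^\circ)=\{x\mid q_\lambda(x)<0\text{ for all }\lambda\in A\}=\pm G\]
with $G$ convex. This set contains $T^+$, and by Lemma \ref{lem:types}(iii) it misses $\ker\ell$. Choose the sign of $G$ so that $\ell>0$ on $G$. Then $T^+\subseteq G$, so every $\lambda\in A$ is good. Since $(y,1)\notin\pm G$, the point $y$ violates one of them.

So the system is exact. Four components suffice by Lemma \ref{lem:count} if $D$ is pointed. If not, $\Gamma$ lies in a facet by \eqref{eq:pointed}, and two suffice.
\end{proof}

\begin{proof}[Proof in case (d)]
Let $r=B(z,z')$ and $E=\spann\{z,z'\}$. By \eqref{eq:good} and (d), $\Gamma=\{\lambda\in\R^3_+\mid\lambda\cdot r\le0\}$. This cone has at most four extreme rays. Two of them, $\lambda$ and $\lambda'$, span $r^\perp$. By Lemma \ref{lem:nappe}(ii), $Q_\lambda$ and $Q_{\lambda'}$ have kernel vectors $v,v'$ of the form $z-cz'$ with $c>0$. So $q(v)$ is a negative multiple of $r$. The vectors $v,v'$ are independent, since $g$ does not vanish on $r^\perp$.

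We claim that $q^{-1}(r)\subseteq E$. Write $x=av+a'v'+y$ with $y$ in a fixed complement of $E$. Both forms vanish on $E$, so
\[q_\lambda(x)=2a'l(y)+p(y),\qquad q_{\lambda'}(x)=2al'(y)+p'(y),\]
with $l,l'$ linear and $p,p'$ quadratic. The forms $l,l'$ are independent, again because $g$ does not vanish on $r^\perp$. Since $Q_\lambda$ and $Q_{\lambda'}$ have rank three, $p$ is nonzero on $\ker l$ and $p'$ is nonzero on $\ker l'$. So every common zero of $q_\lambda,q_{\lambda'}$ outside $E$ is a multiple of a point
\[x(y)=-p'(y)l(y)\,v-p(y)l'(y)\,v'+2l(y)l'(y)\,y,\qquad y\ne0.\]
This is a connected family of nonzero common zeros, and it meets $E$ exactly in the directions $v,v'$. It therefore misses $Z$. So $q(x(y))$ is a negative multiple of $r$ for all $y\ne0$, which proves the claim. Since $q(az+bz')=2abr$, we get $q^{-1}(r)\subseteq\pm D$.

By \eqref{eq:pointed}, each $x\notin\pm D$ lies in the kernel $H$ of a form that is positive on $D\setminus\{0\}$. The map $q|_H$ is anisotropic and omits $r$. If the form has type I, then $q(x)\notin\inter\Gamma^\circ$. If it has type II, then $q|_H$ is hollow and omits $O+\R_+r=\inter\Gamma^\circ$. So the open set $q^{-1}(\inter\Gamma^\circ)$ lies in $\pm D$, and \eqref{eq:exact} follows.
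\end{proof}

\subsection{Necessity}

Assume that the system is exact and that (a) and (b) fail. If $\Gamma$ lay in the facet $\lambda_k=0$, the $k$th inequality could be deleted. So $\Gamma$ meets $\inter\R^3_+$, and \eqref{eq:pointed} applies. Since (a) fails, $\Gamma\ne\R^3_+$.

Call $r\in\Gamma^\circ\setminus\{0\}$ an \emph{inner normal} if it is orthogonal to a point of $\Gamma\cap\inter\R^3_+$. The segment from a relative interior point of $\Gamma$ to a point of $\R^3_+\setminus\Gamma$ leaves $\Gamma$ inside $\inter\R^3_+$. Taking a supporting plane there gives
\begin{equation}\label{eq:inner}
\Gamma=\{\lambda\in\R^3_+\mid\lambda\cdot r\le0\text{ for all inner normals }r\}.
\end{equation}
In particular, inner normals exist. By Lemma \ref{lem:sums}(i),
\begin{equation}\label{eq:zeros}
\text{if $x\in D$ and $q(x)$ is an inner normal, then $x$ is a sum of zeros of $q$ in $X$.}
\end{equation}

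\begin{proof}[Proof when $Z=\emptyset$]
If an inner normal were interior to $q(V)$, it would be a limit of values in $\inter\Gamma^\circ$. By \eqref{eq:exact} and properness it would be a value on $D$, contradicting \eqref{eq:zeros}. So all inner normals lie in $\overline W$, and $W\ne\emptyset$. If $q(V)$ is convex, it lies in a half-space, and (c) holds.

So let $q$ be hollow. By \eqref{eq:inner}, $P\cap\R^3_+\subseteq\Gamma$. No $e_i$ lies in $\inter P$. Indeed, it would be an extreme ray of $\Gamma$, hence permissible, contradicting Theorem \ref{thm:image}(iii).

Suppose $\inter P$ meets two facets, say at $p=(p_1,p_2,0)$ and $p'=(p_1',0,p_3')$. The four displayed entries are then positive. The convex cone $\inter P\cap\{\lambda_3=0\}$ contains $p$ but none of $0,e_1,e_2$, so it lies in $\cone(e_1,e_2)$. Hence $P\cap\{\lambda_3=0\}\subseteq\Gamma$, and $P(x)$ misses the plane $\lambda_3=0$ for all $x\in C$.

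Choose $\mu\in P$ near $p$ with $\mu_3<0$. Choose $\mu'\in P$ near $p'$ with $\mu'_2<0<\mu'_3$. If $s\in O$ is close to $-e_3$, then $\mu\cdot s>0$, so $s\notin W$. Thus $s=q(x)$ with $x\in C$ and $\mu\in P(x)$. Similarly, a point of $O$ close to $-e_2$ gives $x'\in C$ with $\mu'\in P(x')$. This contradicts Lemma \ref{lem:side}. So (c) holds.
\end{proof}

\begin{proof}[Proof when $Z\ne\emptyset$ and the spectral curve is smooth]
Let $r$ be an inner normal, and let $\lambda$ be a good extreme ray of the face $\Gamma\cap r^\perp$. Let $z\ne0$ be a zero of $q$. Near $z$ the map $q$ is a submersion. So the points near $z$ at which $q$ is a positive multiple of $r$ form a manifold $Y$ of dimension $n-1$, with $z\in\overline Y$. Its normal space at $x$ is $\{Q_\theta x\mid\theta\in r^\perp\}$. Each point of $Y$ is a limit of points of $q^{-1}(\inter\Gamma^\circ)$, so $Y\subseteq\pm D$.

Let $x\in Y$. By \eqref{eq:zeros}, $x$ or $-x$ is a sum of nonzero $x_j\in X$ with $q(x_j)=0$. The $x_j$ are not all proportional, since $q(x)\ne0$. The vectors $Q_\lambda x_j$ are nonzero, and they are proportional by Lemmas \ref{lem:sums}(i) and \ref{lem:nappe}(ii). So $\ker Q_\lambda$ is a line $\R v$, and the $x_j$ span a plane $E_x$ containing $v$.

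Fix $\mu\in r^\perp$ independent of $\lambda$. The form $q_\mu$ vanishes at $x$ and at two independent $x_j$, so it vanishes on $E_x$. Hence the vector $u=Q_\mu v$ is orthogonal to every $x\in Y$, and is therefore normal to $Y$. Also $u\ne0$, since $g$ does not vanish on $r^\perp$. Thus
\[Y\subseteq\{x\mid Q_\theta x=u\text{ for some }\theta\in r^\perp\setminus\{0\}\}.\]
The set on the right has dimension at most two. Indeed, a nonsingular $Q_\theta$ contributes one point. The singular ones lie on finitely many lines in $r^\perp$, and each contributes at most an affine line. So $n=3$.

Now $Z$ is finite, so there are finitely many planes $E_x$. Since $z\in\overline Y$, one of them contains $z$. Thus every point of $Z$ lies on a plane that contains $v$ and is spanned by two points of $Z$.

Two different such planes would meet only in $\R v$, which is not in $Z$. They would give four points of $Z$ in a projective plane, no three of them collinear. The conics through these points form a pencil, so some $q_\theta$ with $\theta\ne0$ would vanish on that projective plane. Then $Q_\theta$ would have rank at most two, contradicting smoothness.

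So $Z$ lies on one projective line. Being finite, it consists of two points, represented by $z,z'\in X$. By \eqref{eq:zeros}, $r$ is a positive multiple of $B(z,z')$. This holds for every inner normal, so \eqref{eq:inner} gives (d).
\end{proof}

\section{Second-Order Cone Descriptions}\label{sec:soc}

We first check that Lemma \ref{lem:types}(iii) applies whenever $Z=\emptyset$ and a form of type II exists.

\begin{proposition}\label{prop:onto}
If $q$ is anisotropic and onto, then $q(H)=\R^3$ for every hyperplane $H\subseteq V$.
\end{proposition}

\begin{proof}
Choose anisotropic maps $q^{(k)}\to q$ with smooth spectral curves. The map $q$ has no semidefinite combination with nonzero coefficient vector, so we may assume the same of each $q^{(k)}$. We may also assume that all of the curves have real points or that none has.

In the first case each $q^{(k)}$ is hollow, by Theorems \ref{thm:BD} and \ref{thm:image}. Pass to a subsequence along which the cones $P^{(k)}$ converge to a cone $P^\infty$. If $P^\infty$ is pointed, then a neighborhood of an interior point of its polar is omitted by $q^{(k)}$ for all large $k$. So $q$ omits that point, a contradiction.

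Otherwise $P^\infty$ contains $\mu$ and $-\mu$ for some $\mu\ne0$. Since $P^\infty$ lies in a half-space, both are limits of boundary points of the $P^{(k)}$. So $\nu(\mu),\nu(-\mu)\le1$, and $q_\mu$ is a product of two linear forms. The kernel of each factor is mapped anisotropically into the plane $\mu^\perp$. By Calabi's theorem \cite{Ca}, two forms in at least three variables without a common nontrivial zero have a definite combination. So each kernel is mapped into a sector of angle less than $\pi$. Hence $q$ omits a point of $\mu^\perp$, again a contradiction.

In the second case it suffices, by properness, to show that each $q^{(k)}|_H$ is onto. We drop the index $k$. All $Q_\lambda$ with $\lambda\ne0$ are nonsingular and have the same signature, so $\nu(\lambda)=(n+1)/2\ge2$. Hence $q|_H$ has no semidefinite combination. If it is not onto, it is hollow, with some cone $P_H$.

Let $H=a^\perp$. For $\lambda\in\partial P_H\setminus\{0\}$, the form $Q_\lambda|_H$ is singular, so its kernel is spanned by $x(\lambda)=Q_\lambda^{-1}a$. Fix $\mu\in\inter P_H$ and a compact planar section of $P_H$ through $\mu$. Let $\lambda,\lambda'$ be the ends of a chord through $\mu$. By \eqref{eq:plane}, $x(\lambda)$ and $x(\lambda')$ project to a basis of the two-dimensional negative eigenspace of $Q_\mu|_H$. Turning the chord through half a revolution exchanges the two basis vectors along a continuous path of bases. This is impossible, since the determinant would change sign.
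\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:soc}]
Since $\conv(T)$ contains no line, $D=\conv(X)$ is pointed. It is cut out by the valid forms on the boundary of its dual cone, which we call \emph{supporting}. Each of these vanishes at some $x\in X\setminus\{0\}$.

Let $D_0$ be the intersection of the at most six cones $\overline{N_\lambda}$, where $\lambda$ runs over the extreme rays of $\Gamma_1,\Gamma_2,\Gamma_3$. Then $D\subseteq D_0$. Let $\ell$ be supporting of type I, with aggregation $\lambda$ and zero $x\in X\setminus\{0\}$. Then $q_\lambda(x)\ge0$ and $0\ne q(x)\le0$, so $\lambda$ lies in some $\Gamma_k$. The nappes of the extreme rays of $\Gamma_k$ meet in a convex subset of $\{q_\lambda<0\}$ that contains $C$. This subset lies in $N_\lambda$, so $\ell\ge0$ on $D_0$. If all supporting forms have type I, then $D=D_0$ and we are done.

Assume that some form has type II. By Lemma \ref{lem:types} and Proposition \ref{prop:onto}, $q$ is hollow, $\overline W\cap\R^3_+=\{0\}$, and $P\cap\R^3_+$ has interior. Let
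\[J=\{k\mid -e_k\notin\overline W\}=\{k\mid\text{the plane }\lambda_k=0\text{ meets }\inter P\}.\]
We will construct cones $D_k$ for $k\in J$, each an intersection of two closed nappes, such that
\begin{equation}\label{eq:formula}
D=D_0\cap\sum_{k\in J}D_k.
\end{equation}
Slicing at $x_{n+1}=1$ then proves the theorem.

\emph{Construction of $D_k$.} Let $b,b'$ generate $P\cap\{\lambda_k=0\}$. The connected set $A_k=\{\lambda\in\partial P\setminus\{0\}\mid\lambda_k\ge0\}$ generates $P\cap\{\lambda_k\ge0\}$. By Lemma \ref{lem:nappe}(iii),
\[\{x\mid q_\lambda(x)<0\text{ for all }\lambda\in A_k\}=\pm G_k\]
with $G_k$ an intersection of nappes. It is nonempty, because $-e_k+\varepsilon w$ is a value for $w\in W$ and small $\varepsilon>0$. Let $N,N'$ be the nappes of $q_b,q_{b'}$ that contain $G_k$. By Lemma \ref{lem:side}, $P(x)\subseteq\{\lambda_k<0\}$ for all $x\in N\cap N'$. Hence $G_k=N\cap N'$. Put $D_k=\overline{G_k}=\overline N\cap\overline{N'}$. We claim that
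\begin{equation}\label{eq:member}
\text{if $q_\mu(x)<0$ for all $\mu\in P$ with $\mu_k>0$, then $x\in\pm D_k$.}
\end{equation}
Take $y\in G_k$. The sign of $x^\top Q_\mu y$ is constant on the connected set $A_k\cap\{\mu_k>0\}$. After changing the sign of $x$ if necessary, it is negative. Then $x+\varepsilon y\in G_k$ for all $\varepsilon>0$, which proves \eqref{eq:member}.

Since $-e_k\notin\overline W$, it is a limit of values in $O$. So there is $x_k\in X$ with $q(x_k)=-e_k$. By \eqref{eq:member} we may choose the sign of $G_k$ so that $x_k\in D_k$.

\emph{Forms of type II are nonnegative on $D_k$.} Type I is a closed condition. So every form of type II is a limit of forms of type II that are positive on $D\setminus\{0\}$. Such a form $\ell_0$ has no zero on $G_k\subseteq q^{-1}(\inter(P\cap\R^3_+)^\circ)$, by Lemma \ref{lem:types}(iii). As $\ell_0(x_k)>0$, it is nonnegative on $D_k$. Thus every supporting form is nonnegative on the right side of \eqref{eq:formula}, which is therefore contained in $D$.

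\emph{Each extreme ray of $D$ lies in some $D_k$.} Let $x$ span an extreme ray. Then $x\in X$ and $s=q(x)\in\partial O\setminus\{0\}$. It suffices to verify the hypothesis of \eqref{eq:member} for some $k\in J$, because $\ell_0(x)>0$ excludes $x\in-D_k$.

First suppose $s\notin\overline W$. It is enough to write $s=w-te_k$ with $w\in\overline W$ and $t\ge0$, for then $t>0$ and $k\in J$. This is clear if $s$ has two zero entries. Otherwise say $s_1=0$ and $s_2,s_3<0$. If $\nu(e_1)\ge2$, there is $y$ with $x^\top Q_1y=0$ and $q_1(y)<0$. Then $x\pm\varepsilon y\in T^+$ for small $\varepsilon$, contradicting extremality. So $\nu(e_1)\le1$, and Theorem \ref{thm:image}(iii) gives $e_1\notin\pm\inter P$. Hence $\overline W$ contains some $w\ne0$ with $w_1=0$, and $w\notin\R^3_+$. For the largest $\alpha$ with $s-\alpha w\le0$, the vector $s-\alpha w$ has two zero entries, as required.

Now suppose $s\in\partial W$. By Theorem \ref{thm:image}(i), $P(x)$ is a single ray, spanned by some $\lambda$. If $\lambda_k\le0$ for some $k\in J$, then \eqref{eq:member} applies. Otherwise $\lambda_k>0$ for all $k\in J$, while $P\subseteq\{\mu_k\ge0\}$ for all $k\notin J$. So all rays of $P$ near $\lambda$ lie in $\R^3_+$. For $x'\in T^+$ near $x$, the nonempty set $P(x')$ consists of such rays. This contradicts $q(x')\in O$.

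Hence $D\subseteq\sum_{k\in J}D_k$, and \eqref{eq:formula} follows.
\end{proof}

\end{document}
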